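\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Pd}{P_{\rm d}}
\newcommand{\sM}{\sqrt M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}

\title{Spectrum Analysis for the Enskog Equation:\\ Sharp Stability and the Navier--Stokes Limit of a Dense Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We study the Enskog equation near a uniform Maxwellian, with no smallness assumption on the packing fraction. The pair correlation factor is general and includes Enskog's original choice, for which no $H$-theorem is known. A quadratic form built from an explicit function $s(\xi)$ of the frequency gives an $H$-identity for the linearized equation. If $s$ is positive, the Maxwellian is nonlinearly stable, with the optimal decay rate $t^{-3/4}$, and the incompressible Navier--Stokes--Fourier limit holds at fixed packing fraction for as long as the fluid solution is regular. If $s$ takes a negative value, the Maxwellian is nonlinearly unstable.
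\end{abstract}

\tableofcontents

\section{Introduction}

The Enskog equation \cite{Enskog} models a gas of hard spheres that fills a finite fraction of space. Colliding particles sit one diameter apart, and the collision rate depends on the surrounding density. With the diameter as unit of length, the Cauchy problem in $\R^3_x\times\R^3_v\times\R_+$ reads
\begin{equation}\label{E}
F_t+v\cdot\nabla_xF=\iint Y[\rho](x,\omega)\big\{b_+F(x,v')F(x+\omega,v_*')-b_-F(x,v)F(x+\omega,v_*)\big\}\,dv_*d\omega,
\end{equation}
with $F|_{t=0}=F_0$. Here $\rho=\int F\,dv$, $\omega\in\Sp$, $b_\pm=\max(\pm b,0)$, and
\[
b=(v_*-v)\cdot\omega,\qquad v'=v+b\omega,\qquad v_*'=v_*-b\omega .
\]

Fix a density $\bar\rho>0$. Throughout, the correlation factor $Y$ is assumed to have an expansion
\begin{equation}\label{Y1}
\bar\rho\,Y[\bar\rho(1+n)]=\kappa\Big(1+\sum_{k\ge1}y_k[n]\Big),\qquad
y_k[n](x,\omega)=\int n(x+z_1)\cdots n(x+z_k)\,\sigma_k(\omega,dz),
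\end{equation}
for small $\|n\|_{L^\infty}$. Here $\kappa>0$, and the $\sigma_k$ are real measures, measurable in $\omega$, of total variation at most $C^k$, with $\int e^{|z|/C}|\sigma_1|(\omega,dz)\le C$. We also assume that $Y$ is symmetric in the two particles and isotropic:
\begin{equation}\label{Y2}
y_k[n](x+\omega,-\omega)=y_k[n](x,\omega),\qquad y_k[n\circ O](x,\omega)=y_k[n](Ox,O\omega),\quad O\in O(3).
\end{equation}
This class contains the Boltzmann--Enskog equation $Y\equiv1$. It contains Enskog's \emph{standard} equation, where a positive analytic function is evaluated at the contact density $\rho(x+\omega/2)$, and its variants with a locally averaged density. It also contains the revised equation of van Beijeren and Ernst \cite{vBE} at densities where its Mayer series converges absolutely at a geometric rate.

Local solutions of \eqref{E} were constructed in \cite{La83}, and global solutions near vacuum in \cite{TB,Po}. Large-data $L^1$ theories, for constant or specially structured $Y$, were developed in \cite{Ar,AC,EP}; see the monograph \cite{BLPT}. A compressible Euler limit was studied in \cite{La98}, and incompressible limits of the Boltzmann--Enskog equation in \cite{JL}. An $H$-theorem holds for the revised equation \cite{Res} and for some other choices of $Y$ (see \cite{CG,TT} for recent work), but none is known for the standard equation.

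For the Boltzmann equation, the spectral theory of \cite{EPi} underlies both the stability of Maxwellians \cite{Uk} and the Navier--Stokes limit \cite{BU,GT}. To our knowledge these theorems have had no counterpart for \eqref{E} at finite packing fraction. The question is not perturbative, since a dense uniform state can be unstable. Physicists have computed the collective modes of the linearized equation \cite{dSC} and have connected such instabilities with phase transitions \cite{Gr,BB}. We determine which uniform states are stable for the nonlinear equation, apart from a borderline case.

By scaling and Galilean invariance it suffices to perturb $\bar\rho M$, with $M=(2\pi)^{-3/2}e^{-|v|^2/2}$. Put
\[
F=\bar\rho(M+\sM f),\qquad n=\int f\sM\,dv,\qquad h=\frac{f(x,v)}{\sM},\qquad h_*=\frac{f(x+\omega,v_*)}{\sqrt{M_*}} .
\]
For a function $R(x,v,v_*,\omega)$ write $R'=R(x,v',v_*',\omega)$ and
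\[
\cJ R=\kappa\sM\iint M_*(b_+R'-b_-R)\,dv_*d\omega .
\]
Since $\cJ1=0$, equation \eqref{E} becomes
\begin{equation}\label{P}
f_t=Bf+\cJ\sum_{k\ge2}R_k(f),
\end{equation}
where, with $y_0=1$,
\[
Bf=-v\cdot\nabla_xf+\cJ(h+h_*+y_1[n]),\qquad R_k(f)=y_{k-2}hh_*+y_{k-1}(h+h_*)+y_k .
\]
Let $\hat\sigma_1(\omega,\xi)=\int e^{\ii\xi\cdot z}\sigma_1(\omega,dz)$ and define $s(\xi)$ by
\begin{equation}\label{s}
\ii\,(s(\xi)-1)\,\xi=\kappa\int_{\Sp}\omega\,\big(e^{\ii\xi\cdot\omega}+\hat\sigma_1(\omega,\xi)\big)\,d\omega .
\end{equation}
The right side is an $O(3)$-equivariant vector field, hence parallel to $\xi$, and conjugation reverses its sign. So $s$ is real and radial. It is analytic, and $|s(\xi)-1|\le C/|\xi|$. We distinguish two cases:
\[
\text{(S)}\quad s(\xi)>0\ \text{ for all }\xi;\qquad\qquad \text{(U)}\quad s(\xi)<0\ \text{ for some }\xi .
\]

Under (S), small perturbations give global nonnegative solutions (Theorem \ref{global}), which decay at the optimal rate $(1+t)^{-3/4}$ in $L^2$ (Theorem \ref{decay}). Under (U), arbitrarily small smooth perturbations of the density grow to a fixed size (Theorem \ref{unstable}). Under (S) we also derive the incompressible Navier--Stokes--Fourier system when the diameter and the mean free path vanish together, for data that may be large and ill prepared (Theorem \ref{nsf}). For the standard equation with the Carnahan--Starling factor, (S) holds for packing fractions up to $0.3$ and (U) holds from $0.4$ on (Section \ref{CS}).

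The key idea comes from the work of Li, Yang and Zhong \cite{LYZ} on the Vlasov--Poisson--Boltzmann system. They add $|\xi|^{-2}|n|^2$ to the $L^2_v$ norm, which makes transport and the electric force skew-adjoint together. We show that the delocalized collisions and the variation of $Y$ produce a force of the same rank-one form, with $s(\xi)-1$ in place of $|\xi|^{-2}$. For the revised equation $1/s$ plays the role of the static structure factor, a weight familiar in the physics literature \cite{dSC}. The linear identity does not require a nonlinear entropy. The other ingredients are a coercivity estimate, uniform in $\xi$, for the delocalized collision operator, and a weak form in which every nonlinear term is paired with the dissipation.

We also borrow Kawashima's compensating term \cite{Ka}, the Fourier--Lebesgue spaces of \cite{DLSS,DSU}, Schonbek's Fourier splitting \cite{Sch}, the instability bootstrap of \cite{He,GS}, and the comparison of Duhamel formulas in \cite{BU,GT}.

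Section \ref{s2} treats the spectrum of the linearized operator and Section \ref{s3} its semigroup. The nonlinear theorems are proved in Section \ref{s4}. Section \ref{s5} discusses examples and limitations, and Section \ref{app} lists the standard results that we use.

\medskip\noindent\textbf{Notations.}
We use $\hat f(\xi)=(2\pi)^{-3}\int e^{-\ii x\cdot\xi}f\,dx$, so that products become convolutions. The inner product and norm of $L^2(\R^3_v)$ are $(\cdot,\cdot)$ and $\|\cdot\|$. Set
\[
\nu(v)=\kappa\iint b_-M_*\,dv_*d\omega\sim1+|v|,\qquad \|f\|_\nu=\|\nu^{1/2}f\|,\qquad V=\{f:\|f\|_\nu<\infty\}.
\]
Let $\Pd$ and $P_0$ be the orthogonal projections onto $\mathbb C\sM$ and $N_0=\operatorname{span}\{1,v,|v|^2\}\sM$. Put $P_1=I-P_0$ and $f^\perp=f-\Pd f$, and write
\[
P_0f=\Big(n+u\cdot v+\vartheta\,\frac{|v|^2-3}2\Big)\sM .
\]
Finally $\zeta(\xi)=\min(1,|\xi|)$. The positive constants $c,C$ may depend on $\bar\rho$ and $Y$.

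\section{Linear Enskog equation and spectral analysis}\label{s2}

\subsection{Spectrum and resolvent}

Let $d\mu=\frac\kappa2b_-MM_*\,dv\,dv_*d\omega$, and let $\langle\cdot,\cdot\rangle$ and $|\cdot|_\mu$ be the inner product and norm of $L^2(\mu)$. For $f=\sM h(v)$ define
\[
\Sigma_\xi f=h(v)+e^{\ii\xi\cdot\omega}h(v_*),\qquad D_\xi f=(\Sigma_\xi f)'-\Sigma_\xi f .
\]
The map $(v,v_*)\mapsto(v',v_*')$ preserves $MM_*\,dv\,dv_*$ and sends $b$ to $-b$. Hence $\Sigma_\xi$ and $D_\xi$ are bounded from $V$ to $L^2(\mu)$, uniformly in $\xi$. Let $D_\xi^*:L^2(\mu)\to V'$ be the adjoint of $D_\xi$.

Suppose that $R(x+\omega,v_*,v,-\omega)=R(x,v,v_*,\omega)$. By \eqref{Y2}, this holds for each argument of $\cJ$ in \eqref{P}. For $g=\sM\gamma$ we have $(\cJ\hat R,g)=2\langle\hat R,\gamma(v')-\gamma(v)\rangle$. The substitution $(v,v_*,\omega)\mapsto(v_*,v,-\omega)$ shows that this also equals $2\langle\hat R,e^{\ii\xi\cdot\omega}(\gamma(v_*')-\gamma(v_*))\rangle$. Therefore
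\begin{equation}\label{weak}
\cJ\hat R=D_\xi^*\hat R .
\end{equation}
In particular the symbol of $B$ is
\begin{equation}\label{Bhat}
\hat B(\xi)f=-\ii(v\cdot\xi)f+D_\xi^*(\Sigma_\xi f+\hat\sigma_1n)=-(\nu+\ii v\cdot\xi)f+K_\xi f .
\end{equation}
By Lemma \ref{boltz}, $K_\xi$ is bounded on $L^2$, uniformly in $\xi$. It is Lipschitz in $\xi$ and analytic near $0$. Thus $\hat B(\xi)$, with domain $\{f:\nu f\in L^2\}$, generates a $C_0$-semigroup. The operator $L=\hat B(0)$ is the linearized hard-sphere Boltzmann operator.

Following \cite{LYZ}, introduce the Hermitian form
\begin{equation}\label{form}
(f,g)_\xi=(f,g)+(s(\xi)-1)(\Pd f,\Pd g).
\end{equation}
It is an inner product exactly when $s(\xi)>0$.

\begin{lem}\label{H}
Let $L_\xi=D_\xi^*\Sigma_\xi(I-\Pd)$. Then $\Pd L_\xi=L_\xi\Pd=0$ and
\begin{gather}
\hat B(\xi)=L_\xi-\ii(v\cdot\xi)-\ii(s(\xi)-1)(v\cdot\xi)\Pd,\label{struct}\\
\re(\hat B(\xi)f,f)_\xi=\re(L_\xi f,f)=-\tfrac12|D_\xi f|_\mu^2 .\label{Hid}
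\end{gather}
\end{lem}

\begin{proof}
Since $D_\xi\sM=0$, we have $\Pd L_\xi=0$. Using $\int bM_*\,dv_*=-v\cdot\omega$ and \eqref{s},
\[
\cJ(1+e^{\ii\xi\cdot\omega}+\hat\sigma_1)=-\ii(s-1)(v\cdot\xi)\sM .
\]
This gives \eqref{struct}. With $W=I+(s-1)\Pd$ we have $\hat B=L_\xi-\ii(v\cdot\xi)W$ and $(f,g)_\xi=(f,Wg)$. The first equality in \eqref{Hid} follows.

For the second we may assume $n=0$. With $H=\Sigma_\xi f$,
\[
\re\langle H,H'-H\rangle=-\tfrac12|H'-H|_\mu^2+\frac\kappa4\int bMM_*|H|^2 .
\]
In the last integral, the terms $|h(v)|^2$ and $|h(v_*)|^2$ vanish on integration in $\omega$. The cross term is a multiple of $\re\int e^{\ii\xi\cdot\omega}\,\omega\cdot(u\bar n-n\bar u)\,d\omega$, which is zero.
\end{proof}

\begin{lem}[Coercivity]\label{coer}
Uniformly in $\xi\in\R^3$,
\[
|D_\xi f|_\mu^2\ \sim\ \|P_1f\|_\nu^2+\zeta(\xi)^2\|f^\perp\|_\nu^2 .
\]
\end{lem}

\begin{proof}
Put $\theta=\xi\cdot\omega$, $\alpha=h(v')-h(v)$ and $\beta=h(v_*')-h(v_*)$. If $f\in N_0$, then $D_\xi f=(e^{\ii\theta}-1)\beta$. This gives the upper bound.

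The quantity $|D_\xi f|^2$ is invariant under collisions, so $b_-$ may be replaced by $|b|/2$. The map $\omega\mapsto-\omega$ fixes $v'$ and $v_*'$. Averaging over it,
\begin{equation}\label{cos}
|D_\xi f|_\mu^2=\frac\kappa4\int|b|MM_*\big(|\alpha|^2+|\beta|^2+2\cos\theta\,\re\alpha\bar\beta\big).
\end{equation}
If $|\xi|\le1$, the bracket is at least $\frac12|\alpha+\beta|^2$. Then Lemma \ref{boltz} gives $|D_\xi f|_\mu^2\ge c\|P_1f\|_\nu^2$.

For every $\xi$ the bracket is at least $(1-|\cos\theta|)|\alpha|^2$. Set $d(\omega)=\iint|b|MM_*|\alpha|^2\,dv\,dv_*$. A collision replaces the component $p=v\cdot\omega$ by $p_*=v_*\cdot\omega$ and keeps the other components of $v$. Regard $h$ as a function of $p$. For any $p,p_*$, the set of $q$ at distance at least $1/2$ from both has Gaussian measure at least $1/5$. On that set
\[
|h(p)-h(p_*)|^2\le4|p-q|\,|h(p)-h(q)|^2+4|p_*-q|\,|h(p_*)-h(q)|^2 .
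\]
Integrating, we see that $d(\omega)$ controls the mean conditional variance of $h$ in the direction $\omega$. By Lemma \ref{ES}, every orthonormal frame satisfies
\[
d(\omega_1)+d(\omega_2)+d(\omega_3)\ge c\|f^\perp\|^2 .
\]
If $\omega$ is uniform on $\Sp$, then $\theta$ is uniform on $[-|\xi|,|\xi|]$. So the event $1-|\cos\theta|<a\zeta^2$ has probability at most $C\sqrt a$. Fix $a$ such that this is at most $1/6$. With probability at least $1/2$, all three vectors of a random frame avoid the event. Averaging over frames gives
\[
|D_\xi f|_\mu^2\ge c\zeta^2\|f^\perp\|^2 .
\]
Finally, \eqref{Bhat} and \eqref{Hid} give $\frac12|D_\xi f|_\mu^2\ge\|f^\perp\|_\nu^2-C\|f^\perp\|^2$, which supplies the weight $\nu$. For $|\xi|\ge1$ use $\|P_1f\|_\nu\le C\|f^\perp\|_\nu$.
\end{proof}

\begin{lem}\label{lyap}
Let $f_0\in L^2$ and $R\in L^2_{\rm loc}([0,\infty);L^2(\mu))$. The solution of $f_t=\hat B(\xi)f+D_\xi^*R$, $f(0)=f_0$, satisfies
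\begin{equation}\label{crude}
\tfrac d{dt}\|f\|^2+\|f\|_\nu^2\le C\|f\|^2+C|R|_\mu^2 .
\end{equation}
If $s(\xi)\ge s_0>0$, there is a quadratic form $E_\xi(f)\sim\|f\|^2$ such that
\begin{equation}\label{energy}
\tfrac d{dt}E_\xi(f)+c\big(\|P_1f\|_\nu^2+\zeta^2\|f\|_\nu^2\big)\le C|R|_\mu^2 .
\end{equation}
The constants depend on $s_0$ but not on $\xi$. In particular $\|e^{t\hat B(\xi)}\|\le Ce^{-c\zeta^2t}$.
\end{lem}

\begin{proof}
Lemma \ref{lions} gives the solution, and \eqref{Bhat} gives \eqref{crude}. By Lemma \ref{H} and $D_\xi Wf=D_\xi f$,
\[
\tfrac d{dt}(f,f)_\xi=-|D_\xi f|_\mu^2+2\re\langle R,D_\xi f\rangle .
\]
By Lemma \ref{coer}, only the dissipation of $n$ is missing. Since $|D_\xi(v\sM)|_\mu\le C\zeta$,
\[
n_t=-\ii\xi\cdot u,\qquad u_t=-\ii s\xi n+O\big(|\xi|\,\|f^\perp\|_\nu+\zeta|R|_\mu\big).
\]
Thus $\mathcal I=\zeta^2|\xi|^{-2}\re(\ii\xi\cdot u\,\bar n)$ satisfies $|\mathcal I|\le\|f\|^2$ and
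\[
\mathcal I_t\ge\tfrac12s_0\zeta^2|n|^2-C\zeta^2\|f^\perp\|_\nu^2-C|R|_\mu^2 .
\]
Take $E_\xi=(f,f)_\xi-a\mathcal I$ with $a>0$ small.
\end{proof}

Since $s\to1$ at infinity, (S) implies $\inf s>0$. To treat (U), let $Q_\xi$ be the restriction of $(I-\Pd)\hat B(\xi)$ to $\{\sM\}^\perp$, and let $\chi=(v\cdot\xi)\sM$. The linear equation is then
\begin{equation}\label{block}
n_t=-\ii(f^\perp,\chi),\qquad f^\perp_t=Q_\xi f^\perp-\ii s\,n\,\chi .
\end{equation}
Whatever the sign of $s$, Lemmas \ref{H} and \ref{coer} give $\re(Q_\xi g,g)\le-c\zeta^2\|g\|^2$. Define
\[
\Theta(\lambda,\xi)=\lambda+s(\xi)G(\lambda,\xi),\qquad G(\lambda,\xi)=((\lambda-Q_\xi)^{-1}\chi,\chi).
\]
For $\re\lambda>0$, the function $G$ is holomorphic in $\lambda$ and jointly continuous, and $|G|\le|\xi|^2/\re\lambda$.

\begin{lem}\label{root}
If $\xi\ne0$ and $s(\xi)<0$, then $\Theta(\cdot,\xi)$ has a positive zero, which is an eigenvalue of $\hat B(\xi)$.
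\end{lem}

\begin{proof}
The antilinear map $f\mapsto\overline{f(-v)}$ commutes with $Q_\xi$ and sends $\chi$ to $-\chi$. So $G$ is real for $\lambda\ge0$. Strict dissipativity gives $G(0,\xi)>0$. Hence $\Theta(0,\xi)<0$, while $\Theta\to+\infty$ as $\lambda\to+\infty$. At a zero $\lambda$, the eigenfunction is $\sM-\ii s(\lambda-Q_\xi)^{-1}\chi$.
\end{proof}

\subsection{Low frequency asymptotics of eigenvalues}

By \eqref{Y2}, the total mass $\bar\sigma_k$ of $\sigma_k$ does not depend on $\omega$. So on constant densities $Y$ is a function $Y(\rho)$. Define the pressure and the compressibility factor by
\[
p(\rho,T)=\rho T\Big(1+\frac{2\pi}3\rho Y(\rho)\Big),\qquad Z=1+\frac{2\pi}3\kappa .
\]
Also by \eqref{Y2}, $\sigma_1(\omega,\cdot)$ is symmetric about $\omega/2$. Expanding \eqref{s} at $\xi=0$ therefore gives
\[
s(0)=1+\frac{4\pi}3\kappa\Big(1+\frac{\bar\sigma_1}2\Big)=\partial_\rho p(\bar\rho,1).
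\]

Fix $e\in\Sp$. For real $\psi=\sM\gamma\in N_0$ put $\Gamma\psi=(e\cdot\omega)(\gamma(v_*')-\gamma(v_*))$. Then
\begin{equation}\label{Gam}
D_{re}\psi=\ii r\,\Gamma\psi+O(r^2).
\end{equation}
For $f$ independent of $x$, define
\[
\mathcal R(f)=\Big(1+\sum_k\bar\sigma_kn^k\Big)(1+h)(1+h_*),\qquad
\Phi_\psi(f)=\big((v\cdot e)(\sM+f),\psi\big)+\langle\mathcal R(f),\Gamma\psi\rangle .
\]

\begin{lem}\label{flux}
Let $\bar\rho(M+\sM f)$ be the Maxwellian with density $\rho$, velocity $U$ and temperature $T$. For $\gamma=1$, $k\cdot v$ and $|v|^2/2$, the quantity $\bar\rho\,\Phi_\psi(f)$ equals, respectively,
\[
\rho\,U\cdot e,\qquad \rho(U\cdot e)(U\cdot k)+p\,e\cdot k,\qquad \big(\tfrac12\rho|U|^2+\tfrac32\rho T+p\big)U\cdot e .
\]
\end{lem}

\begin{proof}
The first term of $\Phi_\psi$ gives the ideal gas fluxes. The increment $\gamma(v_*')-\gamma(v_*)$ equals $0$, $-b\,\omega\cdot k$ and $-b\,\omega\cdot(v+v_*)/2$ in the three cases. Under the product of the two normalized Maxwellians, $b$ is independent of $v+v_*$, and $b_-^2$ has mean $T$. Since $\int\omega\otimes\omega\,d\omega=\frac{4\pi}3I$, the second term contributes $\frac{2\pi}3\rho^2Y(\rho)T$ times $0$, $e\cdot k$ and $e\cdot U$.
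\end{proof}

\begin{thm}\label{eig}
Assume (S). There is $r_0>0$ such that, for $\xi=re$ with $|r|\le r_0$, the spectrum of $\hat B(\xi)$ near the origin consists of the eigenvalues
\[
\lambda_{\pm1}=\pm\ii c_sr-d_1r^2+O(r^3),\qquad \lambda_0=-d_0r^2+O(r^3),\qquad \lambda_2=\lambda_3=-d_2r^2+O(r^3).
\]
Here $c_s^2=s(0)+\frac23Z^2$ and $d_0,d_1,d_2>0$. The associated projections have the form $\Pi_jf=(f,\psi_j)\phi_j$, where $\phi_j$ and $\psi_j$ are analytic in $r$ with values in $V$.

Mark values at $r=0$ by a superscript $0$. The vectors $\phi_0^0,\phi_2^0,\phi_3^0$ span the subspace of $N_0$ on which $u\cdot e=0$ and $s(0)n+Z\vartheta=0$. If $(e,k_2,k_3)$ is an orthonormal frame, we may take
\[
\psi_0^0=\Big(\frac{|v|^2-3}2-Z\Big)\sM,\qquad \psi_j^0=(k_j\cdot v)\sM\quad(j=2,3).
\]
\end{thm}

\begin{proof}
The operators $\hat B(re)$ form a holomorphic family of type (A), because $|v|\le C\nu$. So do their adjoints. By Lemmas \ref{boltz} and \ref{kato}, the part of $\hat B(re)$ near the eigenvalue $0$ is similar to a holomorphic matrix $rA+O(r^2)$ on $N_0$.

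By \eqref{Bhat} and \eqref{Gam}, $(Af,\psi)=-\ii\,\Phi_\psi'(0)f$ for $f,\psi\in N_0$. By Lemma \ref{flux}, $A$ is the symbol of the linearized Euler system
\[
n_t+\nabla\cdot u=0,\qquad u_t+\nabla(s(0)n+Z\vartheta)=0,\qquad \tfrac32\vartheta_t+Z\nabla\cdot u=0 .
\]
The family commutes with the orthogonal maps that fix $e$. So the matrix splits into a scalar block on the two transverse velocities and a $3\times3$ longitudinal block. On the latter, $A$ has the simple eigenvalues $0,\pm\ii c_s$. Dividing the matrix by $r$, we obtain analytic eigenvalues and eigenvectors with the stated leading terms.

Conjugation and reflection give $\overline{\lambda_j(r)}=\lambda_j(-r)$ and $\lambda_{-1}(r)=\lambda_1(-r)$. So the second-order coefficients are real, and they agree for $j=\pm1$. Lemma \ref{lyap} gives $\re\lambda_j\le-cr^2$, hence $d_j>0$.
\end{proof}

Write $\psi_j=\psi_j^0+r\psi_j^1+O(r^2)$. By \eqref{Gam},
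\begin{equation}\label{Xi}
D_{re}\psi_j=r\,\Xi_j+O(r^2)\quad\text{in }L^2(\mu),\qquad \Xi_j=\ii\Gamma\psi_j^0+D_0\psi_j^1 .
\end{equation}
Let $R^0(f)=hh_*+\bar\sigma_1n(h+h_*)+\bar\sigma_2n^2$, with all factors evaluated at the same point $x$. This is $R_2(f)$ with the translations removed.

\begin{lem}\label{quad}
Assume (S). Let $f\in N_0$ be real with $s(0)n+Z\vartheta=0$. Then
\[
\langle R^0(f),\Xi_0\rangle=-\ii(u\cdot e)\big(\tfrac32\vartheta-Zn\big),\qquad
\langle R^0(f),\Xi_j\rangle=-\ii(u\cdot e)(u\cdot k_j)\quad(j=2,3).
\]
\end{lem}

\begin{proof}
Let $j\in\{0,2,3\}$, so that $\lambda_j=O(r^2)$. Differentiating $(\hat B(re)g,\psi_j)=\lambda_j(g,\psi_j)$ at $r=0$ gives
\begin{equation}\label{first}
-\ii((v\cdot e)g,\psi_j^0)+\langle\Sigma_0g+\bar\sigma_1(g,\sM),\Xi_j\rangle=0,\qquad g\in V .
\end{equation}
Let $f_a=af+a^2g+O(a^3)$ correspond to the Maxwellian with parameters $(\bar\rho(1+an),au,1+a\vartheta)$. The function $\mathcal R(f_a)$ is independent of $\omega$ and invariant under collisions. It is therefore orthogonal to $D_0\psi_j^1$, and
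\[
-\ii\,\Phi_{\psi_j^0}(f_a)=-\ii\big((v\cdot e)(\sM+f_a),\psi_j^0\big)+\langle\mathcal R(f_a),\Xi_j\rangle .
\]
By \eqref{first}, the coefficient of $a^2$ on the right is $\langle R^0(f),\Xi_j\rangle$. Lemma \ref{flux} gives the coefficient on the left. For $j=2,3$ it is $-\ii(u\cdot e)(u\cdot k_j)$. For $j=0$ it is $-\ii(u\cdot e)(\frac32\vartheta-Zn+s(0)n+Z\vartheta)$.
\end{proof}

\section{Time asymptotics of the linearized Enskog equation}\label{s3}

\subsection{Decomposition of the semigroup and diffusive scaling}

\begin{thm}\label{semi}
Assume (S). After decreasing $r_0$,
\[
e^{t\hat B(\xi)}=1_{\{|\xi|\le r_0\}}\sum_{j=-1}^3e^{t\lambda_j}\Pi_j+S_2(t,\xi),\qquad \|S_2(t,\xi)\|\le Ce^{-ct}.
\]
\end{thm}

\begin{proof}
For $|\xi|>r_0$ use Lemma \ref{lyap}. Next, $|e^{-t(\nu+\ii v\cdot\xi)}-e^{-t\nu}|\le C|\xi|$. So the Dyson series for \eqref{Bhat} shows that $e^{t\hat B(\xi)}\to e^{tL}$ in norm as $\xi\to0$. Choose $t_0$ with $\|e^{t_0L}P_1\|\le1/4$. Then $\|e^{t_0\hat B(\xi)}(I-\sum\Pi_j)\|\le1/2$ for small $\xi$, and we iterate this bound.
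\end{proof}

For $0<\eps\le1$, denote by $S^\eps f_0+\cG^\eps R$ the solution of
\[
\hat f_t=\eps^{-2}\hat B(\eps\xi)\hat f+\eps^{-1}D^*_{\eps\xi}\hat R,\qquad f(0)=f_0 .
\]
With $e=\xi/|\xi|$, define the limit operators by
\[
\widehat{S^0f_0}=\sum_{j=0,2,3}e^{-d_j|\xi|^2t}\Pi_j^0\hat f_0,\qquad
\widehat{\cG^0R}=\sum_{j=0,2,3}|\xi|\int_0^te^{-d_j|\xi|^2(t-\tau)}\langle\hat R(\tau),\Xi_j\rangle\,d\tau\;\phi_j^0,
\]
where $d_3=d_2$. For a time interval $I=[0,T]$ or $[0,\infty)$ put
\[
f^\sharp(\xi)=\sup_I\|\hat f(t,\xi)\|,\qquad f^\flat(\xi)=\|\hat f(\cdot,\xi)\|_{L^2(I;V)},\qquad R^\flat(\xi)=\|\hat R(\cdot,\xi)\|_{L^2(I;L^2(\mu))}.
\]
We use the spaces with norms
\[
\|f_0\|_X=\|\hat f_0\|_{(L^1\cap L^2)_\xi L^2_v},\qquad
\|f\|_{\cX}=\|f^\sharp\|_{L^1\cap L^2}+\|f^\flat\|_{L^1},\qquad
\|R\|_{\cN}=\|R^\flat\|_{L^1\cap L^2}.
\]
In $\cX=\cX(I)$ we require $\hat f(\cdot,\xi)$ to be continuous for almost every $\xi$. Note that
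\[
L^2_v(H^2_x)\subset X\subset(L^2\cap L^\infty)_xL^2_v .
\]

\begin{lem}\label{lin}
Assume (S). Uniformly in $\eps\in(0,1]$ and in $I$, the function $f=S^\eps f_0+\cG^\eps R$ satisfies
\begin{gather}
f^\sharp+\zeta f^\flat+\eps^{-1}(P_1f)^\flat\le C(\|\hat f_0\|+R^\flat),\label{pt}\\
\|f\|_{\cX}\le C(\|f_0\|_X+\|R\|_{\cN}).\label{XN}
\end{gather}
Moreover, $\cG^\eps R\to\cG^0R$ in $\cX$ for every $R\in\cN$. Without (S), \eqref{XN} still holds for $\eps=1$ and $I=[0,1]$.
\end{lem}

\begin{proof}
Rescale \eqref{energy} and use $\zeta(\eps\xi)\ge\eps\zeta(\xi)$ to get \eqref{pt}. Since $1/\zeta\in L^2+L^\infty$ in $\R^3$, \eqref{XN} follows. The last assertion follows from \eqref{crude}. By Young's inequality in time, $S^0$ and $\cG^0$ obey the same bounds, with $P_1f=0$.

By \eqref{pt} and dominated convergence, it suffices to prove the convergence for a fixed $\xi\ne0$. By density we may take $\hat R=a(t)R_1$, with $a\in C_c^\infty(0,\infty)$ and $R_1$ bounded and compactly supported. Then $D^*_{\eps\xi}R_1$ is bounded in $L^2$, so the part $S_2$ of the semigroup contributes $O(\eps)$. The coefficient of $\phi_j$ is
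\[
\int_0^te^{\eps^{-2}\lambda_j(\eps|\xi|)(t-\tau)}a(\tau)\,d\tau\;\big(|\xi|\langle R_1,\Xi_j\rangle+O(\eps)\big).
\]
For $j=0,2,3$ it converges to the coefficient in $\cG^0R$. For $j=\pm1$ it is $O(\eps)$, by one integration by parts. All these terms decay exponentially in $t$, uniformly in $\eps$. So the convergence holds in $L^\infty_tL^2_v\cap L^2_tL^2_v$. It also holds in $L^2_tV$, because $(P_1\cG^\eps R)^\flat=O(\eps)$.
\end{proof}

\subsection{Growth in the unstable case}

\begin{lem}\label{grow}
Assume (U). There are $\Lambda>0$ and a real function $\varphi$, with $\hat\varphi\in C_c^\infty$, such that
\[
\sup_\xi\|e^{t\hat B(\xi)}\|\le Ce^{5\Lambda t/4},\qquad \sup_{k\in\mathbb N}e^{-2\Lambda k/3}\|e^{kB}(\varphi\sM)\|_X=\infty .
\]
\end{lem}

\begin{proof}
Choose a closed ball $\Omega$, centered at $0$, outside which $s\ge1/2$. The semigroup is uniformly bounded for $\xi\notin\Omega$, by Lemma \ref{lyap}. Let
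\[
\Lambda=\sup\{\re\lambda>0:\ \Theta(\lambda,\xi)=0\text{ for some }\xi\in\Omega\}.
\]
By Lemma \ref{root} and the bound on $G$, we have $0<\Lambda<\infty$.

Let $N(t,\xi)$ be the density of $e^{t\hat B(\xi)}\sM$. By \eqref{block}, its Laplace transform is $1/\Theta$. For $\xi\in\Omega$ and $\re\lambda\ge5\Lambda/4$, compactness gives $|\Theta|\ge c|\lambda|$, so $1/\Theta-1/\lambda=O(|\lambda|^{-2})$. Laplace inversion gives $|N|\le Ce^{5\Lambda t/4}$. For general data, \eqref{block} yields
\begin{align}
n(t)&=N(t)n_0-\ii\int_0^tN(t-\tau)(e^{\tau Q_\xi}f_0^\perp,\chi)\,d\tau,\notag\\
f^\perp(t)&=e^{tQ_\xi}f_0^\perp-\ii s\int_0^te^{(t-\tau)Q_\xi}\chi\,n(\tau)\,d\tau .\label{fperp}
\end{align}
Since $e^{tQ_\xi}$ is a contraction, the first bound follows.

Take $\hat\varphi$ real, even, and equal to $1$ on $\Omega$. Suppose that the second supremum is finite. Then $\int_0^\infty e^{-3\Lambda t/4}|N(t,\xi)|\,dt<\infty$ for almost every $\xi\in\Omega$. For these $\xi$, $\Theta$ has no zero with $\re\lambda>3\Lambda/4$. But by the definition of $\Lambda$ and Rouch\'e's theorem, such zeros exist for all $\xi$ in a nonempty relatively open subset of $\Omega$. This is a contradiction.
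\end{proof}

\section{The nonlinear problem}\label{s4}

We look for solutions of \eqref{E} of the form
\begin{equation}\label{scale}
F(t,x,v)=\bar\rho\big(M+\eps\sM\,f^\eps(\eps^2t,\eps x,v)\big),\qquad 0<\eps\le1 .
\end{equation}
For $\eps=1$ this is the perturbation in \eqref{P}. In the variables of $f^\eps$, the diameter is $\eps$, the mean free path is of order $\eps$, and the packing fraction $\pi\bar\rho/6$ is fixed. By \eqref{weak}, the equation becomes
\begin{equation}\label{fix}
f=S^\eps f_0+\cG^\eps R^\eps(f),\qquad R^\eps(f)=\sum_{k\ge2}\eps^{k-2}R_k^\eps(f,\dots,f).
\end{equation}
Here $R_k^\eps$ is the symmetric $k$-linear form of $R_k$, with all translations multiplied by $\eps$. All data below are real.

A translation multiplies a Fourier transform by a factor of modulus one, and $|b|\le C(\nu(v)+\nu(v_*))$. So Minkowski's inequality gives
\begin{equation}\label{multi}
|\hat R_k^\eps(f_1,\dots,f_k)|_\mu\le C^k\sum_i\|\hat f_1\|*\dots*\|\hat f_i\|_\nu*\dots*\|\hat f_k\|,
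\end{equation}
where $*$ is convolution in $\xi$. By Young's inequality,
\begin{equation}\label{multi2}
\|R_k^\eps(f_1,\dots,f_k)\|_{\cN}\le C^k\prod_i\|f_i\|_{\cX}.
\end{equation}

\subsection{Stable case}

\begin{thm}\label{global}
Assume (S). There are $\delta_0,\delta_1>0$ with the following property. If $\|f_0\|_X\le\delta_0$ and $0<\eps\le1$, then \eqref{fix} has a unique solution on $[0,\infty)$ with $\|f\|_{\cX}\le\delta_1$. It satisfies $\|f\|_{\cX}\le C\|f_0\|_X$. The function \eqref{scale} solves \eqref{E} in the sense of distributions, and $F\ge0$ if $F_0\ge0$.
\end{thm}

\begin{proof}
By \eqref{XN} and \eqref{multi2}, the right side of \eqref{fix} is a contraction on a small ball of $\cX$. Undoing \eqref{weak} gives \eqref{E}.

For positivity, return to the original variables and again write $F=\bar\rho(M+\sM f)$. Let $g\le|f|$ be the negative part of $\sM+f$. Put
\[
\tilde g(t,v)=\|g(t,\cdot,v)\|_{L^2_x},\qquad \tilde f(t,v)=\int|\hat f(t,\xi,v)|\,d\xi .
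\]
Then $\|\tilde f\|$ is uniformly small and $\|\tilde f\|_\nu\in L^2_t$. By \eqref{crude}, $\|\tilde g\|_\nu\in L^2_{\rm loc}$ in time. Smallness implies that $\kappa/2\le\bar\rho Y\le2\kappa$ and that the loss frequency in \eqref{E} is at least $\nu/2$. In the gain term,
\[
-(\sM+f)'(\sM+f)_*'\le g'\,(\sM+\tilde f)_*'+(\sM+\tilde f)'\,g_*' .
\]
Multiply the equation for $\sM+f$ by $-g$, and apply Cauchy--Schwarz in $x$, which removes the translations. Lemma \ref{boltz} bounds the terms containing $\sM$, and Cauchy--Schwarz in $(v,v_*,\omega)$ bounds the others. We get
\[
\tfrac d{dt}\|\tilde g\|^2+\|\tilde g\|_\nu^2\le C\|\tilde g\|^2+C\|\tilde g\|_\nu\big(\|\tilde f\|\,\|\tilde g\|_\nu+\|\tilde f\|_\nu\|\tilde g\|\big).
\]
Gronwall's inequality gives $g=0$.
\end{proof}

\begin{thm}\label{decay}
In Theorem \ref{global}, take $\eps=1$ and $\delta_0$ small enough, and suppose also that $f_0\in L^2_v(L^1_x)$. Then
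\[
\|f(t)\|_{L^2_{x,v}}\le C_1(1+t)^{-3/4}.
\]
If $\int P_0f_0\,dx\ne0$, then also $\|f(t)\|_{L^2_{x,v}}\ge C_2(1+t)^{-3/4}$ for large $t$. The constants $C_1,C_2>0$ depend on $f_0$.
\end{thm}

\begin{proof}
Write $R=R^1(f)$. By \eqref{pt} and \eqref{multi}, the Picard iterates satisfy
\[
\|f_{m+1}^\sharp\|_{L^\infty}\le C\sup_\xi\|\hat f_0\|+C\delta_0\|f_m^\sharp\|_{L^\infty}.
\]
So $f^\sharp$ and $R^\flat$ are bounded functions of $\xi$.

For scalar functions $a_1,a_2$ of $\xi$, the Sobolev embedding $\dot H^1\subset L^6$ and the Hausdorff--Young inequality give
\[
\|(\zeta^{-1}a_1)*a_2\|_{L^2}\le C\|a_1\|_{L^2}\|a_2\|_{L^1\cap L^{3/2}} .
\]
With \eqref{multi}, this yields $\int|\hat R|_\mu^2\,d\xi\le C\delta_0^2\int\zeta^2\|\hat f\|_\nu^2\,d\xi$. By \eqref{energy}, $\mathcal E=\int E_\xi(\hat f)\,d\xi$ therefore satisfies
\[
\mathcal E_t+c\int\zeta^2E_\xi(\hat f)\,d\xi\le0 .
\]
Split the integral at $c|\xi|^2=2/(1+t)$ and use the bound on $f^\sharp$. For large $t$,
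\[
\mathcal E_t+2(1+t)^{-1}\mathcal E\le C(1+t)^{-5/2},
\]
which gives the upper bound.

For $|\xi|\le at^{-1/2}$ and large $t$, \eqref{Xi} gives
\[
\|\Pi_j\hat f(t)-e^{t\lambda_j}\Pi_j\hat f_0\|\le C|\xi|\,t^{1/2}R^\flat\le Ca .
\]
If $a$ is small, then $|e^{t\lambda_j}|\ge1/2$ on this ball. Also $\sum_j\Pi_j\hat f_0(\xi)\to P_0\hat f_0(0)\ne0$ as $\xi\to0$. So for small $a$, $\|\hat f(t,\xi)\|$ is bounded below on the ball. Its volume is of order $t^{-3/2}$, which gives the lower bound.
\end{proof}

\subsection{Unstable case}

\begin{thm}\label{unstable}
Assume (U). There are a Schwartz function $\varphi$, a constant $\delta_*>0$, and sequences $\delta_m\to0$ and $T_m\le C\log(1/\delta_m)$, with the following property. The solution of \eqref{E} with
\[
F_0=\bar\rho(1+\delta_m\varphi(x))M\ge0
\]
exists and is nonnegative on $[0,T_m]$, and $\sup_{t\le T_m}\|\rho(t)-\bar\rho\|_{L^2_x}\ge\delta_*$.
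\end{thm}

\begin{proof}
By the last assertion of Lemma \ref{lin}, the proof of Theorem \ref{global} applies on $[0,1]$ with $\eps=1$. For small $f_0\in X$ it gives a solution with
\begin{equation}\label{step}
\sup_{t\le1}\|f(t)-e^{tB}f_0\|_X\le C\|f_0\|_X^2,
\end{equation}
and positivity is preserved.

Take $\varphi$ and $\Lambda$ from Lemma \ref{grow}, and let $\ell_k=\|e^{kB}(\varphi\sM)\|_X$. The sequence $e^{-2\Lambda k/3}\ell_k$ is unbounded. So there are arbitrarily large $k$ with
\[
\ell_j\le\ell_k\,e^{-2\Lambda(k-j)/3}\qquad(0\le j\le k).
\]
For such a $k$ and a small fixed $a>0$, put $\delta=a/\ell_k$. The case $j=0$ shows that $\delta\to0$ and $k\le C\log(1/\delta)$ as $k\to\infty$. Let $f$ be the solution with data $\delta\varphi\sM$, and let $f_L=\delta e^{tB}(\varphi\sM)$.

We claim that $\|f(j)\|_X\le2ae^{-2\Lambda(k-j)/3}$ for $j\le k$. If this holds for all $i<j$, then \eqref{step} and Lemma \ref{grow} give
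\[
\|f(j)-f_L(j)\|_X\le Ca^2\sum_{i<j}e^{5\Lambda(j-i)/4}e^{-4\Lambda(k-i)/3}\le Ca^2e^{-4\Lambda(k-j)/3}.
\]
This closes the induction for small $a$. It also shows that $\|f-f_L\|_X\le Ca^2$ on $[0,k]$.

The function $\hat f_L$ has fixed compact support in $\xi$. By \eqref{fperp}, its density $n_L$ satisfies
\[
a=\|f_L(k)\|_X\le C\|n_L(k)\|_{L^2}+C\int_0^k\|n_L(\tau)\|_{L^2}\,d\tau .
\]
The integral over $\tau\le k-A$ is at most $Cae^{-2\Lambda A/3}$. Fixing $A$ large, we obtain $\sup_{t\le k}\|n_L\|_{L^2}\ge ca$, with $c$ independent of $a$ and $k$. Hence $\sup_{t\le k}\|n\|_{L^2}\ge ca-Ca^2$. We now fix $a$ small.
\end{proof}

\subsection{Navier--Stokes--Fourier limit}

Assume (S), and let $(n_0,u_0,\vartheta_0)$ be the moments of $f_0$. Let $\mathbb P$ be the Leray projection. Consider
\begin{equation}\label{NSF}
\left\{\begin{aligned}
&u_t+\mathbb P\nabla\cdot(u\otimes u)=d_2\Delta u,\qquad \nabla\cdot u=0,\\
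&\vartheta_t+u\cdot\nabla\vartheta=d_0\Delta\vartheta,\qquad s(0)n+Z\vartheta=0,\\
&u(0)=\mathbb Pu_0,\qquad \vartheta(0)=\frac{\frac32\vartheta_0-Zn_0}{\frac32+Z^2/s(0)} .
\end{aligned}\right.
\end{equation}
Put $\bar f=(n+u\cdot v+\vartheta\frac{|v|^2-3}2)\sM$. By Theorem \ref{eig} and Lemma \ref{quad}, the mild form of \eqref{NSF} is exactly
\begin{equation}\label{fix0}
\bar f=S^0f_0+\cG^0R^0(\bar f).
\end{equation}
For small $f_0$, contraction gives a solution in $\cX([0,\infty))$. Every solution with $(u,\vartheta)\in L^\infty(0,T;H^2)$ belongs to $\cX([0,T])$, because then $R^0(\bar f)\in\cN$.

\begin{thm}\label{nsf}
Assume (S). Let $f_0\in X$ be of any size, and let $\bar f\in\cX(I)$ solve \eqref{fix0}, where $I=[0,T]$ or $[0,\infty)$. For all small $\eps$, equation \eqref{fix} has a solution $f^\eps\in\cX(I)$, and
\begin{equation}\label{conv}
\|f^\eps-\bar f-(S^\eps-S^0)f_0\|_{\cX}\to0\qquad(\eps\to0).
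\end{equation}
For each $t>0$ in $I$, we have $f^\eps(t,x)\to\bar f(t,x)$ in $L^2_v$, locally uniformly in $x$. If $f_0=\bar f(0)$, then $\sup_I\|f^\eps-\bar f\|_X\to0$.
\end{thm}

\begin{proof}
Put $\bar R=R^0(\bar f)\in\cN$ and $g^\eps=S^\eps f_0+\cG^\eps\bar R$. By Lemma \ref{lin}, $g^\eps$ is bounded in $\cX$, and $\|(P_1g^\eps)^\flat\|_{L^1}=O(\eps)$. By the same lemma, $g^\eps$ differs by $o(1)$ in $\cX$ from
\[
\tilde g^\eps=S^\eps f_0+\cG^0\bar R=\bar f+(S^\eps-S^0)f_0 .
\]
Lemma \ref{lyap} gives a majorant that does not depend on $\eps$:
\[
\|\widehat{\tilde g^\eps}(t,\xi)\|\le\Psi(t,\xi):=Ce^{-c\zeta^2t}\|\hat f_0(\xi)\|+\|\widehat{\cG^0\bar R}(t,\xi)\| .
\]
Here $\sup_t\Psi\in L^1\cap L^2$ and $\|\Psi\|_{L^2_t}\in L^1$. Since $\|g\|_\nu\le C\|g\|+\|P_1g\|_\nu$, estimate \eqref{multi} also implies
\begin{equation}\label{bil}
|\hat R_2^\eps(f,g)|_\mu\le C\big(\|\hat f\|_\nu*\|\hat g\|+\|\hat f\|*\|P_1\hat g\|_\nu\big).
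\end{equation}

\emph{Step 1: $R^\eps(g^\eps)\to\bar R$ in $\cN$.} The terms with $k\ge3$ are $O(\eps)$ by \eqref{multi2}. The quadratic terms containing $P_1g^\eps$ are $O(\eps)$ by \eqref{bil}. So it suffices to treat $R_2^\eps(P_0\tilde g^\eps,P_0\tilde g^\eps)$. For $t>0$ and $\xi\ne0$, Theorems \ref{eig} and \ref{semi} give
\begin{equation}\label{ac}
\widehat{\tilde g^\eps}=\hat{\bar f}+\sum_\pm e^{\pm\ii c_s|\xi|t/\eps}e^{-d_1|\xi|^2t}\Pi_{\pm1}^0\hat f_0+o(1).
\end{equation}
Insert this into the convolution, with integration variable $\xi'$, that defines $\hat R_2^\eps(t,\xi)$. The factors coming from the translations converge boundedly to their values at $\eps=0$. The term that is quadratic in $\bar f$ converges to $\hat{\bar R}$. The other main terms oscillate, with phase proportional to $|\xi'|$, $|\xi-\xi'|$ or $|\xi'|\pm|\xi-\xi'|$. These phases have nonzero gradient almost everywhere, so the terms tend to zero by the Riemann--Lebesgue lemma. Dominated convergence, with majorant $C\,\Psi*\Psi$, proves the claim.

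\emph{Step 2: the correction.} We seek $f^\eps=g^\eps+\cG^\eps H$ with $H\in\cN$. It is enough to solve
\[
H=R^\eps(g^\eps+\cG^\eps H)-\bar R .
\]
The right side is the sum of four terms:
\begin{itemize}
\item the constant $R^\eps(g^\eps)-\bar R$, which tends to zero;
\item the linear term $\mathcal LH=2R_2^\eps(g^\eps,\cG^\eps H)$;
\item a bounded quadratic term in $H$;
\item a term that vanishes at $H=0$ and has Lipschitz constant $O(\eps)$ on bounded sets.
\end{itemize}
For an interval $J\subset I$, estimates \eqref{pt} and \eqref{bil} and causality give
\[
\|1_J\mathcal LH\|_{\cN}\le C\Big(\int\|\Psi(\cdot,\xi)\|_{L^2(J)}\,d\xi+o(1)\Big)\|1_{[0,\sup J]}H\|_{\cN}.
\]
Partition $I$ into finitely many consecutive intervals $J_i$, independent of $\eps$, on which this factor is at most $1/2$ for small $\eps$. In the equivalent norm $\sum_i8^{-i}\|1_{J_i}H\|_{\cN}$, the operator $\mathcal L$ has norm at most $4/7$. So for small $\eps$ the map is a contraction on a small ball, and its fixed point tends to zero. This proves \eqref{conv}.

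\emph{Step 3: the linear part.} For $t>0$, \eqref{ac} and the Riemann--Lebesgue lemma show that $(S^\eps-S^0)f_0\to0$ at each $x$. The convergence is locally uniform, because the Fourier transforms are dominated by $C\|\hat f_0\|\in L^1$.

If $f_0=\bar f(0)$, then for fixed $\xi$ the components of $\hat f_0$ outside the modes $j=0,2,3$ are $O(\eps)$. On these three modes the exponentials converge uniformly in $t\ge0$. Dominated convergence gives the last assertion.
\end{proof}

The positivity argument of Theorem \ref{global} applies to these solutions too, since the perturbation in \eqref{scale} carries the factor $\eps$.

\section{Further discussions}\label{s5}

\subsection{The standard Enskog equation}\label{CS}

Regard $Y$ as a function of the packing fraction $\eta=\pi\bar\rho/6$. For the standard equation, $\sigma_1$ is a point mass of weight $\eta Y'/Y$ at $\omega/2$. With $r=|\xi|$, formula \eqref{s} gives
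\[
s(\xi)=1+\frac{24\eta}r\Big(Y(\eta)\,j_1(r)+\eta Y'(\eta)\,j_1(r/2)\Big),\qquad j_1(r)=\frac{\sin r}{r^2}-\frac{\cos r}r .
\]
The minimum of $j_1(r)/r$ is $-0.0287\ldots$. So for $Y'\ge0$ we have $s\ge1-0.7\,\eta\,(Y+\eta Y'/2)$. In particular, the Boltzmann--Enskog equation satisfies (S) at every packing fraction $\eta<1$.

The Carnahan--Starling factor \cite{CS} is $Y=(1-\eta/2)(1-\eta)^{-3}$. Both $Y$ and $Y'=(5/2-\eta)(1-\eta)^{-4}$ are increasing on $(0,1)$. For $\eta\le0.3$ the bound above gives $s>0.19$. On the other hand, $j_1(12)<-0.074$ and $j_1(6)<-0.167$. So $s<-0.08$ at $r=12$ whenever $0.4\le\eta<1$.

This model is therefore nonlinearly stable for $\eta\le0.3$ and nonlinearly unstable for $0.4\le\eta<1$. Simulations place the freezing of hard spheres near $\eta=0.49$. The instability thus occurs inside the fluid phase, at a wavelength of about half a diameter, and should be regarded as a defect of the midpoint rule for $Y$.

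\subsection{Comparison with the Boltzmann and Vlasov--Poisson--Boltzmann equations}

Formula \eqref{struct} gives the linearized Boltzmann operator when $L_\xi=L$ and $s=1$. It gives the operator of \cite{LYZ} when $L_\xi=L$ and $s=1+|\xi|^{-2}$. In that case the singularity of $s$ moves two eigenvalues to $\pm\ii$ and slows the decay to $t^{-1/4}$. For the Enskog equation $s$ is bounded, so the decay rate is that of the Boltzmann equation. The dense gas effects appear in the sound speed, in the Boussinesq relation in \eqref{NSF}, and in the possibility that $s$ changes sign.

We do not treat the borderline case $\min s=0$, nor the state reached after the instability. The starting point throughout is the kinetic equation \eqref{E}; its derivation from particle dynamics is a separate question.

\section{Appendix}\label{app}

We state the standard results used above.

\begin{lem}[{\cite[Chapter 7]{CIP}}]\label{boltz}
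For $f=\sM h$, the operator
\[
f\mapsto\sM\iint|b|M_*\big(h(v')+h(v_*')+h(v_*)\big)\,dv_*d\omega
\]
is bounded on $L^2$. The linearized hard-sphere operator $L$ is self-adjoint on $\{f:\nu f\in L^2\}$. It has kernel $N_0$ and satisfies $-(Lf,f)\ge c\|P_1f\|_\nu^2$.
\end{lem}

\begin{lem}[Efron--Stein \cite{ES}]\label{ES}
For a product probability measure, the variance of a square integrable function is at most the sum, over the coordinates, of its mean conditional variances in that coordinate.
\end{lem}

\begin{lem}[{\cite[Chapter 3]{LM}}]\label{lions}
Let $V\subset L^2\subset V'$ be a Hilbert triple. Let $A:V\to V'$ be bounded, with $\re(Af,f)\le-c\|f\|_V^2+C\|f\|^2$. For $f_0\in L^2$ and $g\in L^2(0,T;V')$, the problem $f_t=Af+g$, $f(0)=f_0$, has a unique solution in $C([0,T];L^2)\cap L^2(0,T;V)$. It satisfies $\frac d{dt}\|f\|^2=2\re(Af+g,f)$.
\end{lem}

\begin{lem}[{\cite[Chapters II and VII]{Kato}}]\label{kato}
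Let $A(r)$ be a holomorphic family of type (A). Let $0$ be an isolated semisimple eigenvalue of $A(0)$ of finite multiplicity, with eigenprojection $P$. For small $r$, the projection for the spectrum near $0$ is holomorphic. The corresponding part of $A(r)$ is holomorphically similar to a matrix $rPA'(0)P+O(r^2)$. The similarity commutes with every bounded operator that commutes with the family.
\end{lem}

\end{document}
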